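\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Eigenvalue cells and the cohomology of $B(2,G)$]
{Commuting elements, eigenvalue cells and the cohomology of $B(2,G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a compact connected Lie group. Adem, Cohen and Torres Giese
assembled the commuting tuples in $G$ into a subspace $B(2,G)$ of $BG$,
and identified its rational cohomology with a ring of Weyl group
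invariants. An elementary proof of their theorem is given here. A maximal
torus is cut into convex cells according to the order of the eigenvalues,
and the isomorphism is checked one cell at a time with the five lemma.
No sheaf theory, triangulation theorem or earlier result on spaces of
commuting elements is used. The compatibility with the cohomology of $BG$
is also proved; this requires a correction to the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group, $T$ a maximal torus, $N$ its
normalizer and $W=N/T$. The spaces $\Hom(\Z^n,G)$ of commuting
$n$--tuples form a simplicial subspace of the bar construction on $G$,
with realization $B(2,G)\subset BG$. This space was introduced by Adem,
Cohen and Torres Giese. Their main computation \cite[Theorem 6.1]{ACT}
states that if every $\Hom(\Z^n,G)$ is path--connected, then there is an
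isomorphism
$$H^*(B(2,G);\Q)\cong H^*(G/T\times BT;\Q)^W$$
compatible with the classical isomorphism
$H^*(BG;\Q)\cong H^*(BT;\Q)^W$. The aim of this article is to deduce
that theorem directly from textbook facts.

The argument in \cite{ACT} is brief because its work is done elsewhere.
In each simplicial degree it quotes Baird's calculation of
$H^*(\Hom(\Z^n,G))$ \cite{Baird}, which is still the standard source for
that result (see for instance \cite{GH}). The calculation takes from
\cite{BFM} and \cite{KS} the description of the component of the trivial
tuple, applies the Vietoris--Begle theorem in sheaf cohomology, and
needs sheaf and singular cohomology to agree on a singular real variety.
To pass to $B(2,G)$ one then needs the theorem of \cite{AC} that the
simplicial space is proper, and a comparison theorem for realizations.
The last step can be avoided by applying \cite[Theorem 3.3]{Baird} to
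$B(2,G)$ itself, but the other steps remain, and the two cohomology
theories must then be compared on $B(2,G)$.

None of these inputs is needed below. Regard the elements of $T$ as
diagonal unitary matrices. While the eigenvalues of such a matrix move
without changing their order on the circle, counted from $1$, the
centralizer stays the same and no conjugacy class is visited twice. As a
result $B(2,G)$ and $(G/T\times BT)/W$ are built from matching pieces
$$G/H\times D\qquad\text{and}\qquad G/(N\cap H)\times D,$$
where $D$ is a disk and $T\subset H$. Matching pieces have the same
rational homology, and the five lemma finishes the calculation.

Several ideas are taken from earlier work. The conjugation map is that of
\cite{Baird} and \cite{ACT}, and the classical fact that $H/(N\cap H)$
is rationally acyclic plays the same part here as in \cite{Baird}.
Equivariant cells were lifted from the fixed set of a torus by Adem and
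G\'omez \cite[Theorem 2.2]{AG}, for actions with connected isotropy
groups of maximal rank. The closest precedent for the cells used here is
the equivariant cell structure which Adem, G\'omez and Gritschacher
construct from the Weyl alcove on spaces of commuting elements in a
simply connected group \cite[Lemma 5.4]{AGG}; see also \cite{KT}. The
simplification consists in letting such cells carry the whole proof,
directly on the realization. Defining them by eigenvalues makes root
systems and assumptions on $\pi_1(G)$ or on centralizers unnecessary.

Section \ref{sec:tori} fixes notation and draws two consequences of the
conjugacy of maximal tori. The cells are defined in Section
\ref{sec:cells}. Section \ref{sec:cohomology} contains the calculation
(Theorem \ref{thm:conjugation}), which is valid for the identity
component of $B(2,G)$ with no connectivity hypothesis, and over any field
in which $|W|$ is invertible. In Section \ref{sec:BG} the comparison with
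$BG$ is made, giving the full statement (Theorem \ref{thm:main}). The
isomorphism has to be adjusted at that point, because the square used for
this purpose in \cite{ACT} is not homotopy commutative in general
(Example \ref{exm:SU2}).

\section{Commuting Elements and Maximal Tori}\label{sec:tori}

Throughout, homology and cohomology are singular, with coefficients in a
field $\F$ in which $|W|$ is invertible. Fix an embedding $G\subset U(m)$
for which $T$ consists of diagonal matrices. Centralizers in $G$ are
written $Z(-)$, and $H^0$ is the identity component of $H$. Two classical
facts will be used. They concern a closed subgroup $H\subset G$ which
contains a maximal torus $S$ of $G$.

\begin{itemize}
\item[(A)] Every torus in $H$ lies in $hSh^{-1}$ for some $h\in H^0$.
This is the maximal torus theorem for $H^0$ \cite[Chapter IV]{BtD}.
\item[(B)] The flag manifold $H^0/S$ has no cohomology in odd degrees,
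and its Euler characteristic is the order of the Weyl group of $H^0$.
This follows from the Bruhat decomposition; see also \cite{Bott}.
\end{itemize}

Recall the standard properties of the bar construction \cite{Steenrod}.
The space $BG$ is Hausdorff. Each of its points has a unique
\textsl{normal form} $[g_1,\dots,g_n;s]$, in which $n\ge0$, no $g_i$ is
$1$, and $s$ is interior to $\Delta^n$. The realization of a simplicial
subspace has the same normal forms, so it injects into $BG$ and is
Hausdorff. On a compact subset of such a realization the length $n$ is
bounded. The group $G$ acts on $BG$ by conjugating the entries. This
action is written $b\mapsto gbg^{-1}$, and the stabilizer $Z(b)$ is the
centralizer of the entries of the normal form of $b$.

\begin{defin}
Let $\Hom_0(\Z^n,G)$ be the path component of $(1,\dots,1)$ in
$\Hom(\Z^n,G)$. Faces and degeneracies preserve these components, and the
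resulting realization is denoted by $B(2,G)_0$.
\end{defin}

Under the hypothesis of \cite[Theorem 6.1]{ACT} one has
$B(2,G)_0=B(2,G)$. The next statement is \cite[Lemma 4.2]{Baird}, where
it is derived from \cite{BFM} and \cite{KS}. The nearest point argument
familiar from the slice theorem gives a direct proof.

\begin{lem}\label{lem:toral}
The space $\Hom_0(\Z^n,G)$ is the union of the conjugates of $T^n$. Hence
every point of $B(2,G)_0$ is conjugate to a point of $BT$.
\end{lem}

\begin{proof}
The union is the image of $G\times T^n$, so it is compact and
path--connected. It suffices to show that it is open in $\Hom(\Z^n,G)$.
Let $O$ be the conjugation orbit of one of its points. This is a compact
submanifold of the Euclidean space of $n$--tuples of matrices, on which
$G$ acts by isometries. A commuting tuple $y$ close enough to $O$ has a
unique nearest point $x\in O$, and uniqueness gives $Z(y)\subset Z(x)$.
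Since $y_i\in Z(y)$, all the $x_i$ and $y_j$ commute with one another.

The elements $x_i^{-1}y_i$ are close to $1$, so the power series
$\xi_i=\log(x_i^{-1}y_i)$ define elements of the Lie algebra of $G$. They
commute with each other and with every $x_j$. The closure of
$\exp(\R\xi_1+\dots+\R\xi_n)$ is therefore a torus in $Z(x)$ containing
every $x_i^{-1}y_i$. Let $S$ be a maximal torus of $G$ containing the
$x_i$. By (A) there is $h\in Z(x)$ such that $hSh^{-1}$ contains every
$x_i^{-1}y_i$. It also contains every $x_i$, and hence every $y_i$.
\end{proof}

The following lemma deals with a single orbit; compare
\cite[Lemmas 3.1 and 3.2]{Baird}.

\begin{lem}\label{lem:orbit}
Let $b\in BT$ and $H=Z(b)$.
\begin{enumerate}
\item A point of $BT$ conjugate to $b$ under $G$ is conjugate to $b$
under $N$.
\item The projection $G/(N\cap H)\to G/H$ is a homology isomorphism.
\end{enumerate}
\end{lem}

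\begin{proof}
The torus $T$ fixes $BT$ pointwise. Thus if $g^{-1}bg\in BT$, then $H$
contains both $T$ and $gTg^{-1}$, and (A) gives $g\in H^0N$. This proves
(1). Taking $g\in H$ shows also that $H=H^0(N\cap H)$.

The fibre $H/(N\cap H)$ of the bundle in (2) is therefore the quotient of
$H^0/T$ by the free action of the Weyl group $(N\cap H^0)/T\subset W$.
By (B) and the transfer \cite[Proposition 3G.1]{Hatcher}, the fibre has
no odd cohomology, and its Euler characteristic is $1$. So it has the
cohomology of a point, and (2) follows from the Leray--Hirsch theorem
\cite[Theorem 4D.1]{Hatcher}.
\end{proof}

\section{Eigenvalue Cells in a Maximal Torus}\label{sec:cells}

In this section $T$ is cut into convex pieces on which the centralizer is
constant. Identify its Lie algebra $\ft$ with a subspace of $\R^m$, so
that $\exp(u)$ has diagonal entries $e^{2\pi iu_1},\dots,e^{2\pi iu_m}$.
Put $u_0=0$.

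\begin{defin}
Two points $u,v\in\ft$ lie in the same \textsl{face} if
$$\lfloor u_j-u_k\rfloor=\lfloor v_j-v_k\rfloor
\qquad\text{for all } 0\le j,k\le m.$$
A \textsl{cell} of $T$ is the image of a face under $\exp$.
\end{defin}

Thus a face is specified by requiring each $u_j-u_k$ either to equal a
given integer or to lie strictly between two given consecutive integers.
It is the relative interior of a compact convex polytope $P$. A point of
$\partial P$ satisfies the equations of the face and at least one more,
so it lies in a face of smaller dimension.

\begin{lem}\label{lem:cells}
The cells have the following properties.
\begin{enumerate}
\item They form a finite partition of $T$, they are permuted by $W$, and
$\{1\}$ is a cell.
\item All points of a cell have the same centralizer.
\item If $u$ and $v$ lie in the same face and $\exp(u)$ is conjugate to
$\exp(v)$, then $u=v$.
\end{enumerate}
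\end{lem}

\begin{proof}
Translations by $\ker(\exp)=\ft\cap\Z^m$ permute the faces, so the cells
partition $T$. Some bounded subset of $\ft$ maps onto $T$, and it meets
only finitely many faces. The group $W$ permutes the weights
$u_1,\dots,u_m$ of the representation $G\subset U(m)$, and hence the
faces. Since $\{0\}$ is a face, (1) follows.

The centralizer of a diagonal matrix depends only on which diagonal
entries are equal. For $\exp(u)$ this is decided by which $u_j-u_k$ are
integers, and (2) follows.

For (3), write $u_j=\lfloor u_j\rfloor+u_j'$. The integer
$\lfloor u_j\rfloor-\lfloor u_k\rfloor-\lfloor u_j-u_k\rfloor$ is $1$ if
$u'_j<u'_k$, and $0$ otherwise. So the coordinates of $u$ and $v$ have
the same integer parts, and their fractional parts are ordered in the
same way. Conjugate matrices have the same eigenvalues with
multiplicities, so the two lists of fractional parts agree up to a
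permutation. Being ordered in the same way, they are equal.
\end{proof}

\section{The Cohomology of $B(2,G)$}\label{sec:cohomology}

The group $W$ acts freely on $G/T\times BT$ by
$(gT,b)\cdot w=(gwT,w^{-1}bw)$. The conjugation map
$$\phi\colon G/T\times BT\to B(2,G)_0,\qquad \phi(gT,b)=gbg^{-1},$$
is constant on the orbits of this action.

\begin{thm}\label{thm:conjugation}
The map $\phi$ induces an isomorphism of rings
$$\phi^*\colon H^*(B(2,G)_0)\to H^*(G/T\times BT)^W.$$
\end{thm}

\begin{proof}
Put $X=B(2,G)_0$ and $Y=(G/T\times BT)/W$. By the transfer,
$H^*(Y)=H^*(G/T\times BT)^W$. It is therefore enough to show that the map
$f\colon Y\to X$ induced by $\phi$ is a homology isomorphism. This map is
equivariant when $G$ acts on $Y$ by left translation. For $b\in BT$, let
$\bar b\in Y$ be the class of $(T,b)$. Then $f(\bar b)=b$, and the
stabilizer of $\bar b$ is $N\cap Z(b)$. The $G$--orbits in $Y$ correspond
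bijectively to the $W$--orbits in $BT$. By Lemmas \ref{lem:toral} and
\ref{lem:orbit}(1), so do the $G$--orbits in $X$.

Given $n\ge 0$ and cells $e_1,\dots,e_n$ of $T$ other than $\{1\}$, let
$c\subset BT$ be the set of points with normal form $[t_1,\dots,t_n;s]$,
where $t_i\in e_i$. Call these sets the cells of $BT$. By Lemma
\ref{lem:cells} they partition $BT$ and are permuted by $W$, the group
$Z(b)$ is the same for all $b\in c$, and distinct points of $c$ are not
conjugate. Let $P_i$ be the closure of a face lying over $e_i$. Then
$D=P_1\times\dots\times P_n\times\Delta^n$ is a disk, and $\exp$ defines
a map $\chi\colon D\to BT$ taking the interior of $D$ bijectively onto
$c$. A point of $\chi(\partial D)$ either has a shorter normal form, or
lies in a cell with the same $n$ and smaller dimension.

Choose one cell from each $W$--orbit of cells. There are finitely many
for each $n$, so they can be listed as $c_0,c_1,\dots$, first by $n$ and
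then by dimension. Their union meets each $W$--orbit in $BT$ exactly
once. Let $X_r\subset X$ and $Y_r\subset Y$ be the unions of the
$G$--orbits corresponding to the points of $c_0\cup\dots\cup c_r$, and
let $X_{-1}=Y_{-1}=\emptyset$. By the choice of order, $X_r$ and $Y_r$
are continuous images of $G\times(D_0\sqcup\dots\sqcup D_r)$, where $D_i$
is the disk of $c_i$. Hence they are compact.

Now fix $r$, write $D=D_r$, and let $H$ be the common stabilizer of the
points of $c_r$. By continuity $H$ fixes all of $\chi(D)$. The formulas
$(g,d)\mapsto g\cdot\overline{\chi(d)}$ and
$(g,d)\mapsto g\chi(d)g^{-1}$ therefore define the rows of a commutative
diagram of pairs
\[
\begin{CD}
G/(N\cap H)\times(D,\partial D) @>>> (Y_r,Y_{r-1})\\
@VVV @VV{f}V\\
G/H\times(D,\partial D) @>>> (X_r,X_{r-1}).
\end{CD}
\]
Over the interior of $D$ the rows are bijections onto $Y_r-Y_{r-1}$ and
$X_r-X_{r-1}$, since $c_r$ lists the orbits in these sets without
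repetition, and the stabilizers are $N\cap H$ and $H$. All the spaces are
compact Hausdorff, so $X_r$ is obtained from $X_{r-1}$ by attaching
$G/H\times D$ along $G/H\times\partial D$, and similarly for $Y_r$. As
$\partial D$ has a collar, excision shows that both rows are homology
isomorphisms.

The left column is a homology isomorphism by Lemma \ref{lem:orbit}(2) and
the K\"unneth formula. Hence so is the right column. By induction and the
five lemma, $f\colon Y_r\to X_r$ is a homology isomorphism for every $r$.
Each compact subset of $X$ or $Y$ lies in some $X_r$ or $Y_r$, and the
theorem follows by passing to the direct limit.
\end{proof}

\begin{rem}
The acyclicity used in Lemma \ref{lem:orbit} cannot be dispensed with.
Indeed $f$ is constant on the section of $Y\to G/N$ given by the base
point of $BT$, so the theorem itself implies that $G/N$ has the
cohomology of a point.
\end{rem}

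\section{Compatibility with the Cohomology of $BG$}\label{sec:BG}

It remains to bring in the inclusion $i\colon B(2,G)_0\to BG$. Let
$\res\colon H^*(BG)\to H^*(BT)^W$ be the classical restriction
isomorphism, and let $\pr_1$, $\pr_2$ be the projections from a product.
Gritschacher \cite[Proposition A.1]{Grit} showed that $i\phi$ is
described by a shear map. Undoing the shear gives the compatible
isomorphism. The lift $\psi$ used for this purpose is the analogue, in
the bar construction, of a map of Kishimoto, Takeda and Tsutaya
\cite[Lemma 2.3]{KTT}.

\begin{thm}\label{thm:main}
For every compact connected Lie group $G$ and every field $\F$ in which
$|W|$ is invertible, there is a ring isomorphism $\Phi$ making the
following diagram commute:
\[
\begin{CD}
H^*(BG;\F) @>{\res}>> H^*(BT;\F)^W\\
@V{i^*}VV @VV{\pr_2^*}V\\
H^*(B(2,G)_0;\F) @>{\Phi}>{\cong}> H^*(G/T\times BT;\F)^W.
\end{CD}
\]
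In particular, if all the spaces $\Hom(\Z^n,G)$ are path--connected, this
holds for $B(2,G)$ with $\F=\Q$.
\end{thm}

\begin{proof}
Write the points of $EG$ as $[g_0,g_1,\dots,g_n;s]$. Here $G$ acts on
$g_0$ from the left, the face $d_0$ replaces $g_0,g_1$ by $g_0g_1$, and
the projection to $BG$ forgets $g_0$. Let $B'=T\backslash EG$, with
projection $\rho\colon B'\to BG$ and with $W$--action
$e\cdot w=w^{-1}e$. Define $\psi\colon G/T\times BT\to B'$ by
$$\psi(gT,[t_1,\dots,t_n;s])=
T\cdot[g^{-1},gt_1g^{-1},\dots,gt_ng^{-1};s].$$
This depends only on the coset $gT$. It respects $d_0$ because
$g^{-1}\cdot gt_1g^{-1}\in Tg^{-1}$, and it respects the other simplicial
operators because conjugation is a homomorphism. The formula shows that
$\psi$ is $W$--equivariant and that $\rho\psi=i\phi$.

The map $j=\psi(T,-)\colon BT\to B'$ is a weak equivalence, since it is
covered by the map $ET\subset EG$ of principal $T$--bundles with
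contractible total spaces. Moreover
$j(w^{-1}bw)=\psi(w^{-1}T,b)\cdot w$, so a path from $w^{-1}T$ to $T$ in
$G/T$ shows that $j$ commutes with $w$ up to homotopy. Consider the two
maps
$$\sigma=(\pr_1,\psi),\quad 1\times j\ \colon\
G/T\times BT\longrightarrow G/T\times B'.$$
Both lie over the connected space $G/T$ and restrict to $j$ on one fibre.
Hence both are weak equivalences, and both are $W$--equivariant in
cohomology. By Theorem \ref{thm:conjugation},
$$\Phi=(1\times j)^*\circ(\sigma^*)^{-1}\circ\phi^*$$
is a ring isomorphism onto $H^*(G/T\times BT)^W$. Finally
$i\phi=\rho\circ\pr_2\circ\,\sigma$, and $\rho j$ is the inclusion
$BT\subset BG$. Therefore
$$\Phi\circ i^*=(1\times j)^*\circ\pr_2^*\circ\,\rho^*
=\pr_2^*\circ\,(\rho j)^*=\pr_2^*\circ\res,$$
as required.
\end{proof}

\begin{exm}\label{exm:SU2}
In the proof of \cite[Theorem 6.1]{ACT} it is asserted that $i\phi$ is
homotopic to the composite $G/T\times BT\to BT\to BG$, which would allow
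the choice $\Phi=\phi^*$. This fails for $G=SU(2)$. On normal forms of
length at most one, $i\phi$ restricts to a map
$$S^2\times S^2=G/T\times\Sigma T\longrightarrow\Sigma G=S^4\subset BG.$$
This map has degree $\pm2$, as does the conjugation map
$G/T\times T\to G$. So a generator of $H^4(BG;\Q)\cong H^4(S^4;\Q)$ pulls
back to a nonzero class. The restriction of the other composite factors
through $\Sigma T=S^2$, and is zero on $H^4$. Thus the statement of
\cite[Theorem 6.1]{ACT} is correct, but its compatibility clause holds
for $\Phi$ and not, in general, for $\phi^*$.
\end{exm}

\end{document}
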